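\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks,unicode]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\tG}{\widetilde G}
\newcommand{\tU}{\widetilde U}
\newcommand{\cm}[2]{\langle #1,#2\rangle}

\title{Commutators and the Reduced Norm on \texorpdfstring{$K_2$}{K2} over Local and Global Fields}
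\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the Merkurjev--Suslin conjecture, recently established by Matsukawa: the reduced norm on $K_2$ of a central simple algebra over a local or global field is injective.
One argument covers both kinds of fields in all characteristics.
It combines a commutator calculation in the multiplicative group of a division algebra with Weil reciprocity for one explicit function on a curve.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A central simple algebra $A$ over a field $F$ has a reduced norm $\Nrd_2\colon K_2(A)\to K_2(F)$ \cite{MS82,Suslin87}.
This paper concerns its kernel when $F$ is a nonarchimedean local field or a global field.

\subsection*{Background}

Merkurjev and Suslin predicted that $\Nrd_2$ is injective over these fields, and that its cokernel is accounted for by the real places \cite[Remark 17.5]{MS82}.
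They settled the case of squarefree index prime to the characteristic \cite[Theorem 17.4]{MS82}; see \cite{KL,MS10} for squarefree index over more general fields.
The image of $\Nrd_2$ over global fields was found by Bak and Rehmann \cite{BR}.

The full conjecture was proved by Matsukawa \cite{Mat}.
He first shows that $K_2(A)$ is generated by transfers from splitting fields, and then deduces injectivity in a few lines from Hilbert~90 for $K_2$.
Nearly all the work lies in the generation statement.
Over local fields he obtains it by comparing $K(A)$ with \'etale $K$-theory, using the descent theorems of Clausen and Mathew \cite{CM}, the calculations of Suslin and Yufryakov \cite{SY}, the trace methods of Hesselholt, Larsen and Lindenstrauss \cite{HLL}, and a twisted motivic spectral sequence over imperfect fields.
He passes to global fields through a local--global principle that rests on Bertini's theorem and relative Picard schemes.

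\subsection*{Main results}

We reprove Matsukawa's theorem in its full generality without any of the tools just listed for the generation statement.

\begin{introthm}[Merkurjev--Suslin conjecture]\label{thm:A}
Let $A$ be a central simple algebra over a nonarchimedean local field or a global field $F$.
Denote by $S_{\mathbb R}$ the set of real places where $A$ does not split, and by $s_v$ the Hilbert symbol at a real place $v$.
Then there is an exact sequence
\[
 0\longrightarrow K_2(A)\xrightarrow{\ \Nrd_2\ }K_2(F)\xrightarrow{\ (s_v)_v\ }(\Z/2)^{S_{\mathbb R}}\longrightarrow0 .
\]
\end{introthm}

As in \cite{Mat}, this is deduced from the following statement, whose proof is the new part of the paper.

\begin{introthm}\label{thm:B}
For $F$ and $A$ as above, $K_2(A)$ is generated by the transfers of the groups $K_2(E)$, where $E$ runs over the finite extensions of $F$ that split $A$.
\end{introthm}

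We prove Theorem~\ref{thm:B} for a division algebra $D$ by induction on its degree.
By a theorem of Rehmann \cite{Rehmann}, an element of $K_2(D)$ is given by a relation $\prod_i[g_i,u_i]=1$ in $D^\times$.
There are two steps.
\begin{enumerate}
\item Modulo symbols, the $u_i$ can be taken arbitrarily close to $1$ at the finite places where $D$ remains a division algebra.
This is elementary group theory.
\item Moving each $u_i$ to $1$ along a straight line then gives a small loop in $\SL_1(D)$.
On a cover of this loop we write down a function whose reciprocity law expresses the given element through symbols and transfers from fields over which the index is smaller.
\end{enumerate}
The induction disposes of the real places, since a division algebra of degree greater than two cannot remain one over $\mathbb R$.
The other theorems of \cite{Mat}, on higher $K$-groups, spectra and higher local fields, are not treated here.

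Several ideas come from earlier work.
From \cite{Mat} we take the use of reciprocity on curves modulo splitting transfers (Lemmas 2.1.3 and 2.1.4 there), the smoothness of a product of commutators (Lemma B.3.1), and the passage from Theorem~\ref{thm:B} to Theorem~\ref{thm:A} (Theorem 2.3.2); we include the proofs.
The quaternion case of Theorem~\ref{thm:B} is due to Rehmann and Stuhler \cite{RS}.
Step~1 is close in content to the known results on generators for the continuous $K_2$ of a $p$-adic division algebra, for which see \cite{RS} and \cite[Chapter 4]{Oliver}.
We phrase it with the central extensions used by Moravec \cite{Moravec} for Bogomolov multipliers, and its key identity is a variant of a Dennis--Stein relation \cite{DS}.
Step~2 is an explicit form of the rigidity argument of Suslin \cite{Suslin83} and Gillet and Thomason \cite{GT}.

\subsection*{Organization}

Sections~\ref{sec:comm} and~\ref{sec:curve} carry out the two steps and are independent of each other.
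Section~\ref{sec:proofs} combines them to prove Theorem~\ref{thm:B} and then derives Theorem~\ref{thm:A}.

\section*{Conventions}
\addcontentsline{toc}{section}{Conventions}

\paragraph{Transfers.}
By Morita invariance we may replace $A$ by the central division algebra $D$ in its class.
For a finite extension $E/F$, put $D_E=D\otimes_FE$.
Restriction of scalars gives $\cor_{E/F}\colon K_2(D_E)\to K_2(D)$, and $\cor_{E/F}\res_{E/F}=[E:F]$.
If $E$ splits $D$, Morita equivalence turns $\cor_{E/F}$ into a map $\theta_E\colon K_2(E)\to K_2(D)$.
For $E'/E$ finite we have
\begin{equation}\label{eq:theta}
 \theta_{E'}=\theta_E\circ N_{E'/E},\qquad \Nrd_2\circ\theta_E=N_{E/F};
\end{equation}
see \cite[Proposition 6.6.1(1)]{KL} for the second formula.
We write $I(D)\subseteq K_2(D)$ for the sum of the images of all the $\theta_E$, with $E/F$ separable or not.
Thus $\cor_{E/F}I(D_E)\subseteq I(D)$ for every finite $E/F$.
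If $E$ is a maximal subfield of $D$, then $\theta_E$ is induced by the inclusion $E\subset D$.
Hence $I(D)$ contains the Steinberg symbol $\{u,v\}$ of any two commuting elements of $D^\times$.

\paragraph{Commutators.}
We put ${}^uv=uvu^{-1}$ and $[u,v]=uvu^{-1}v^{-1}$.
For units $u,v$ of a ring $\Lambda$, we put
\[
 c(u,v)=[h_{12}(u),h_{13}(v)]\in\St(\Lambda),
\]
with the usual elements $h_{ij}$ of the Steinberg group \cite[\S9]{Milnor}.
This element is natural in $\Lambda$ and has matrix $\operatorname{diag}([u,v],1,1,\dots)$.
It equals $\{u,v\}$ if $u$ and $v$ commute, and $c(u,1)=1$.

\paragraph{Places.}
Local fields are nonarchimedean and are regarded as having one place.
If $v$ is a nonarchimedean place such that $D_v=D\otimes_FF_v$ is a division algebra, then $J_v$ denotes the maximal ideal of its valuation ring.
For a finite set $S$ of such places and $m\ge1$, we put
\[
 U_m=\{u\in D^\times: u\in1+J_v^m\text{ for all }v\in S\}.
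\]
This is a normal subgroup of $D^\times$.

\section{Commutators in division algebras}\label{sec:comm}
This section is group theory.
We first describe $K_2(D)/I(D)$ by a central extension of $D^\times$ and dispose of quaternion algebras (Section~\ref{sec:ext}).
We then push commutator relations into the subgroups $U_m$ (Section~\ref{sec:deep}).

\subsection{Central extensions that preserve commutativity}\label{sec:ext}
Let $1\to Z\to\tG\to G\to1$ be a central extension of abstract groups.
Then $G$ acts on $\tG$ by conjugation.
We write $\widetilde H$ for the preimage of a subgroup $H\subseteq G$, and $\cm uv\in\tG$ for the commutator of arbitrary lifts of $u,v\in G$.
The extension \emph{preserves commutativity} if $\cm uv=1$ whenever $[u,v]=1$.
In that case
\begin{equation}\label{eq:moves}
 \cm{ux}v=\cm uv\quad\text{if }[x,v]=1,\qquad
 \cm u{vy}=\cm uv\quad\text{if }[u,y]=1 .
\end{equation}

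\begin{lemma}\label{lem:ext}
Let $D$ be a central division algebra over any field.
There are a central extension $\tG$ of $G=D^\times$ that preserves commutativity, with kernel $Z$, and a homomorphism
\[
 \rho\colon[\tG,\tG]\longrightarrow\St(D)/I(D),\qquad \cm uv\longmapsto c(u,v),
\]
that maps $Z\cap[\tG,\tG]$ onto $K_2(D)/I(D)$.
\end{lemma}
\begin{proof}
Rehmann's description of $K_2$ of a skew field \cite{Rehmann} shows that the $c(u,v)$ generate a subgroup of $\St(D)$ containing $K_2(D)$, and that
\begin{equation}\label{eq:rel}
 c(uv,w)=c({}^uv,{}^uw)\,c(u,w),\qquad c(u,vw)=c(u,v)\,c({}^vu,{}^vw).
\end{equation}
Write $G=\Phi/R$ with $\Phi$ free.
By Miller's theorem \cite{Miller}, in the form stated in \cite[\S2]{Moravec}, the group $[\Phi,\Phi]/[\Phi,R]$ is presented by the generators $\cm uv$, for $u,v\in G$, subject to the relations of the shape \eqref{eq:rel} and $\cm uu=1$.
Let $R_0\supseteq[\Phi,R]$ be generated by those commutators of $\Phi$ that lie in $R$, and put $\tG=\Phi/R_0$.
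This central extension preserves commutativity, and $[\tG,\tG]$ is presented by adding the relations $\cm uv=1$ for commuting $u,v$.
As $c(u,v)\in I(D)$ for such pairs, $\rho$ is well defined.
Finally, a word in the $c(u,v)$ lies in $K_2(D)$ exactly when the same word in the $\cm uv$ lies in $Z$.
\end{proof}

\begin{lemma}[Rehmann--Stuhler]\label{lem:quat}
If $\deg D=2$, then $K_2(D)=I(D)$.
\end{lemma}
\begin{proof}
Take $\tG$ as above.
A commutator lying in $Z$ is trivial, so it suffices to show that a product of two commutators in $\tG$ is a commutator.
Suppose that $\cm ab\ne1$.
For $x\in F(b)^\times$ and $\lambda\in F$, formula \eqref{eq:moves} gives
\[
 \cm ab=\cm{ax}b=\cm{ax}{b(\lambda+ax)},
\]
and also $\cm ab=\cm a{b\lambda}$ if $\lambda\ne0$.
So the second entry can be changed to any nonzero element of the three-dimensional space $b(F+aF(b))$.
Two such spaces meet nontrivially in $D$.
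A product of two nontrivial commutators can therefore be written as $\cm ab\cm{a'}b^{-1}$, which equals $\cm{aa'^{-1}}{{}^{a'}b}$.
\end{proof}

\subsection{Reduction to deep units}\label{sec:deep}
The aim of this subsection is the following proposition.

\begin{proposition}\label{prop:deep}
Let $D$ be a central division algebra over a local or global field $F$, and let $S$ be a finite set of nonarchimedean places at which $D_v$ is a division algebra.
Let $\tG$ be a central extension of $G=D^\times$ by $Z$ that preserves commutativity.
Then
\[
 Z\cap[\tG,\tG]\subseteq[\tG,\tU_m]\qquad\text{for all }m\ge1 .
\]
\end{proposition}
We treat one place first and then use weak approximation.

\begin{lemma}\label{lem:local}
Proposition~\ref{prop:deep} holds when $F$ is a local field and $S$ consists of its place.
\end{lemma}
\begin{proof}
Put $n=\deg D$, $J=J_v$ and $W_m=[\tG,\tU_m]$.
We recall the structure of $D$ \cite[\S14]{Reiner}.
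There is a root of unity $\omega$ whose powers map bijectively onto the nonzero elements of the residue field $\bar D$, and $L=F(\omega)$ is an unramified maximal subfield.
There is a uniformizer $\Pi$ that normalizes the group $\mu$ generated by $\omega$, induces a generator $\sigma$ of $\Gal(L/F)$, and satisfies $\Pi^n\in F$.
Thus $G=U_1\rtimes H$, where $H$ is generated by $\omega$ and $\Pi$.

\emph{Step 1: $Z\cap[\tG,\tG]\subseteq W_1$.}
We have $[\tG,\tG]=W_1[\widetilde H,\widetilde H]$, and if such a product lies in $Z$, then so do both factors.
The group $\widetilde\mu$ is abelian and $\widetilde H/\widetilde\mu$ is generated by $\Pi$.
Hence every element of $[\widetilde H,\widetilde H]$ is a single commutator $\cm\Pi\zeta$ with $\zeta\in\mu$, and it is trivial if it lies in $Z$.

\emph{Step 2: $[\tU_1,\tU_m]\subseteq W_{m+1}$.}
Let $g\in U_1$ and $1\ne u\in U_m$, and put $a=g(1-u)$.
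By \eqref{eq:moves},
\[
 \cm gu=\cm au=\cm a{u(1-a)^{-1}} .
\]
Here $u(1-a)^{-1}\in U_{m+1}$, because $u-(1-a)=(g-1)(1-u)\in J^{m+1}$.

\emph{Step 3: $Z\cap W_m\subseteq W_{m+1}$.}
By Step~2, the group $M=\tU_m/W_{m+1}$ is abelian and $U_1$ acts trivially on it.
Writing $M$ additively, we therefore have
\[
 W_m/W_{m+1}=(\omega-1)M+(\Pi-1)M .
\]
The submodule $M_0=\tU_{m+1}/W_{m+1}$ has trivial action.
Identify $M/M_0=U_m/U_{m+1}$ with $\bar D$ by $1+a\Pi^m\mapsto\bar a$.
Then $\Pi$ acts as $\sigma$, and $\omega$ acts as multiplication by the residue of $\omega/\sigma^m(\omega)$.
We claim that, for $x=\omega$ or $x=\Pi$,
\begin{enumerate}
\item[(i)] $W_m/W_{m+1}=(x-1)M$, and
\item[(ii)] each element of $M/M_0$ fixed by $x$ is represented by an element of $U_m$ commuting with $x$.
\end{enumerate}
If $n\nmid m$, take $x=\omega$.
Then $\omega-1$ is bijective on $M/M_0$, which gives (ii) and $M=M_0+(\omega-1)M$.
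Since $(\omega-1)M$ is stable under $\Pi$, (i) follows.
If $n\mid m$, take $x=\Pi$.
Then every element of $M/M_0$ is represented in $L$, so $(\omega-1)M=0$, which gives (i).
The elements fixed by $\Pi$ are represented in $F$, which gives (ii).

By (i), the class of an element of $Z\cap W_m$ has the form $(x-1)y$ with $y\in M$, and it lies in $M_0$.
So $x$ fixes the image of $y$ in $M/M_0$.
By (ii) and the preservation of commutativity, $(x-1)y=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:deep}]
Put $W=[\tG,\tU_m]$ and $G_S=\prod_{v\in S}D_v^\times$.
Then $\tG/W$ is a central extension of $G/U_m$, and $G/U_m=G_S/\prod_v(1+J_v^m)$ by weak approximation.
Let
\[
 \widehat G=(\tG/W)\times_{G/U_m}G_S
\]
be its pullback to a central extension of $G_S$.

This extension preserves commutativity.
Indeed, let $g,h\in G_S$ commute.
Each field $F_v(g_v,h_v)$ has a primitive element $y_v$ over $F_v$; in characteristic $p$ this holds because $[F_v:F_v^p]=p$.
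Write $g_v$ and $h_v$ as polynomials in $y_v$.
Approximating $(y_v)_v$ by an element of $D$ and the coefficients by elements of $F$, we obtain two commuting elements of $G$ with the same images in $G/U_m$ as $g$ and $h$.
Their lifts commute in $\tG$, so the lifts of $g$ and $h$ commute in $\widehat G$.

In particular the preimages $\widehat G_v$ of the factors $D_v^\times$ commute with each other.
The image in $\widehat G$ of an element $z\in Z\cap[\tG,\tG]$ is therefore a product of elements $z_v\in[\widehat G_v,\widehat G_v]$, each with trivial image in $D_v^\times$.
By Lemma~\ref{lem:local}, $z_v$ is a product of commutators with one entry lying over $1+J_v^m$.
Such an entry has central image in $\tG/W$.
So $z$ has trivial image in $\tG/W$.
\end{proof}

\section{Reciprocity on a curve}\label{sec:curve}
This section shows that a commutator relation among sufficiently deep units comes from symbols and from algebras of smaller index.
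We recall the reciprocity law (Section~\ref{sec:rec}) and then construct a curve and a function to which it applies (Section~\ref{sec:function}).
Throughout, $I'(D)$ is the subgroup of $K_2(D)$ generated by $I(D)$ and by the groups $\cor_{E/F}K_2(D_E)$ for the finite extensions $E/F$ such that $D_E$ is not a division algebra.

\subsection{Division points}\label{sec:rec}
A closed point $x$ of a curve over $F$ is called a \emph{division point} if $D_{\kappa(x)}$ is a division algebra.
Rational points are division points.

\begin{lemma}\label{lem:rec}
Let $C$ be a regular projective curve over $F$, not necessarily connected, and let $C^\circ$ be a dense affine open subset with two rational points $P_0$ and $P_\infty$.
Suppose that a rational function $r$, nonzero on every component, has a simple zero at $P_0$, has a simple pole at $P_\infty$, and is a unit at all other division points of $C$.
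Then $\alpha(P_0)-\alpha(P_\infty)\in I'(D)$ for every $\alpha\in K_2(D\otimes_FF[C^\circ])$.
\end{lemma}
\begin{proof}
Form the product $r\cdot\alpha\in K_3(D\otimes_FF(C))$.
The localization sequence for coherent $D\otimes_F\mathcal O_C$-modules, followed by proper pushforward to $F$ \cite[\S\S5, 7]{Quillen}, gives the reciprocity law
\[
 \sum_{x}\cor_{\kappa(x)/F}\,\partial_x(r\cdot\alpha)=0\quad\text{in }K_2(D).
\]
For $x\in C^\circ$ the boundary is $\ord_x(r)\,\alpha(x)$, up to a sign independent of $x$.
So $P_0$ and $P_\infty$ contribute $\pm(\alpha(P_0)-\alpha(P_\infty))$.
At any other division point the boundary is $\pm r(x)\cdot\partial_x\alpha$.
The element $\partial_x\alpha\in K_1(D_{\kappa(x)})$ is the class of a unit $b$, so this product is the symbol $\pm\{r(x),b\}\in I(D_{\kappa(x)})$.
The remaining terms lie in $I'(D)$ by definition.
\end{proof}

\subsection{An explicit function}\label{sec:function}
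Let $F$ be a local or global field, and assume that $n=\deg D$ is a prime power greater than two.
Let $S$ be the set of all places at which $D_v$ is a division algebra.
It is finite, and it consists of nonarchimedean places because $n>2$.

\begin{proposition}\label{prop:small}
There is an integer $m\ge1$ with the following property.
If $g_1,\dots,g_k\in D^\times$ and $u_1,\dots,u_k\in U_m$ satisfy $\prod_i[g_i,u_i]=1$, then $\prod_ic(g_i,u_i)\in I'(D)$.
\end{proposition}
The integer $m$ does not depend on $k$.
It is read off from the following fixed cover of the algebraic group $\SL_1(D)$.
Choose an $F$-basis $b_1,\dots,b_{n^2}$ of $D$, and define coordinates $\gamma_j$ on $\SL_1(D)$ by $g=1+\sum_j\gamma_j(g)b_j$.

\begin{lemma}\label{lem:cover}
There are a finite morphism $\psi\colon\bar Y\to\SL_1(D)$, an affine open subscheme $Y\subseteq\bar Y$ on which $\psi$ is \'etale, and a point $o\in Y(F)$ over the identity, with the following properties.
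\begin{enumerate}
\item On $Y$ we have $\psi=\prod_j[b_j,y_j]$ for units $y_j$ of $D\otimes_FF[Y]$ with $y_j(o)=1$.
\item There are $e,\beta_j\in F[\bar Y]$ such that $e(o)=1$, the function $e$ vanishes at all other points over the identity, and $e(1-e)=\sum_j\beta_j\,\psi^*\gamma_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $o=(1,\dots,1)$, the map $(y_j)\mapsto\prod_j[b_j,y_j]$ has differential $(x_j)\mapsto\sum_j(b_jx_jb_j^{-1}-x_j)$.
The image is the span of the elements $ab-ba$ of $D$.
This span is $\ker\Trd$, as one sees after splitting $D$, and $\ker\Trd$ is the Lie algebra of the smooth group $\SL_1(D)$.
Restricted to a suitable affine subspace through $o$, the map is therefore \'etale on an affine neighborhood $Y$ of $o$.
Zariski's main theorem provides $\bar Y$.
The fiber of $\bar Y$ over the identity is the Artinian scheme cut out by the $\psi^*\gamma_j$, and we take for $e$ a lift of the idempotent supported at $o$.
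\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Fix an absolute value on each $F_v$ with $v\in S$, and extend it to the finite extensions of $F_v$.
The $\beta_j$ are integral over the ring generated by $F$ and the $\psi^*\gamma_j$.
Hence there is $0<\delta\le1$ such that, for every point $\xi$ of $\bar Y$ with values in such an extension,
\begin{equation}\label{eq:beta}
 \max_j|\gamma_j(\psi(\xi))|\le1\quad\Longrightarrow\quad\max_j|\beta_j(\xi)|<1/\delta .
\end{equation}
Choose $m$ so that, for all $v\in S$, the elements of $J_v^m$ have coordinates of absolute value at most $\delta$ in the basis $(b_j)$.
Let $g_i$ and $u_i$ be as in the statement.

\emph{Step 1: a small loop.}
For a variable $\lambda$, put
\[
 u_i(\lambda)=1+\lambda(u_i-1),\qquad h(\lambda)=\prod_i[g_i,u_i(\lambda)] .
\]
Then $h$ is a rational map to $\SL_1(D)$ with $h(0)=h(1)=1$.
Define $q_j\in F(\lambda)$ by
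\[
 \gamma_j(h(\lambda))=\lambda(1-\lambda)\,q_j(\lambda).
\]
Let $v\in S$.
The series $1+\sum_{l\ge1}a_l\lambda^l$ with $a_l\in J_v^m$ and $a_l\to0$ form a group normalized by $D_v^\times$, so $h$ is such a series.
Since $\sum_la_l=h(1)-1=0$, the coefficients of
\[
 \frac{h(\lambda)-1}{\lambda(1-\lambda)}=\sum_{l\ge0}(a_1+\dots+a_{l+1})\lambda^l
\]
also lie in $J_v^m$ and tend to zero.
Consequently, if $\lambda_0$ lies in a finite extension of $F_v$ and $|\lambda_0|\le1$, then the $u_i(\lambda_0)$ are invertible, the $q_j$ are regular at $\lambda_0$, and
\begin{equation}\label{eq:q}
 |q_j(\lambda_0)|\le\delta .
\end{equation}

\emph{Step 2: the curve and the function.}
By weak approximation, choose a monic $f\in F[t]$ of degree $n$ that is integral, with irreducible reduction, at every $v\in S$.
We substitute
\[
 \lambda=t^n/f(t),
\]
so that $t=0,\infty$ give $\lambda=0,1$.
Let $\Omega\subset\PP^1_F$ be the affine open set where $\lambda$ is regular and the $u_i(\lambda)$ are invertible.
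It contains $0$ and $\infty$, and $h$ is a morphism on it.
The curve $\Omega\times_{\SL_1(D)}Y$ is \'etale over $\Omega$ and has the rational points $P_0=(0,o)$ and $P_\infty=(\infty,o)$.
Let $C^\circ$ be the union of its components through these points.
By Lemma~\ref{lem:cover}(1), the element
\[
 \alpha=\prod_ic(g_i,u_i(\lambda))\cdot\Bigl(\prod_jc(b_j,y_j)\Bigr)^{-1}
\]
has trivial matrix, so it lies in $K_2(D\otimes_FF[C^\circ])$.
Its value at $P_0$ is trivial, and its value at $P_\infty$ is $\prod_ic(g_i,u_i)$.

Let $C$ be the regular projective completion of $C^\circ$.
As $\psi$ is finite, the projection $C^\circ\to Y$ extends to a morphism from the open subset $t^{-1}(\Omega)\subset C$ to $\bar Y$.
We regard $e$ and the $\beta_j$ as regular functions on this subset.
By Lemma~\ref{lem:cover}(2), $e$ equals $1$ at $P_0$ and $P_\infty$, and it vanishes at all other points of $C$ over $t=0$ and $t=\infty$.
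Put
\[
 r=(1-e)+te,\qquad r'=e+t(1-e).
\]
It remains to show that $r$ satisfies the hypothesis of Lemma~\ref{lem:rec}.
We have $rr'=t+(1-t)^2e(1-e)$, that is,
\begin{equation}\label{eq:rr}
 rr'=t(1+\eta),\qquad
 \eta=\frac{\lambda(1-\lambda)(1-t)^2}{t}\sum_j\beta_j\,q_j(\lambda).
\end{equation}

\emph{Step 3: every division point $x$ of $C$ lies over $\Omega$, and $1+\eta$ is a unit at $x$.}
Put $E=\kappa(x)$.
There is a place $w$ of $E$ such that $D\otimes_FE_w$ is a division algebra.
This is clear for local fields.
For global fields it holds because the index of $D_E$ is the least common multiple of its local indices \cite[\S32]{Reiner} and is a prime power.
The place $v$ below $w$ then belongs to $S$.

The unramified extension of $F_v$ of degree $n$ splits $D_v$, so it is not contained in $E_w$.
Thus the reduction of $f$ has no root in the residue field of $E_w$, and
\[
 |f(\tau)|=\max(1,|\tau|)^n\qquad\text{for all }\tau\in E_w .
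\]
It follows that a function $p(t)/f(t)^d$, with $p$ integral at $v$ and of degree at most $dn$, is regular at $x$ and has absolute value at most $1$ there.
This includes the case $t(x)=\infty$.
Both $\lambda$ and
\[
 \frac{\lambda(1-\lambda)(1-t)^2}{t}=\frac{t^{n-1}\,(f(t)-t^n)\,(1-t)^2}{f(t)^2}
\]
are functions of this kind.
Step~1, with $\lambda_0=\lambda(x)$, shows that $x$ lies over $\Omega$ and that $|\gamma_j(h(\lambda_0))|\le1$.
Now \eqref{eq:beta} and \eqref{eq:q} show that $\eta$ is regular at $x$ with $|\eta(x)|<1$.
In particular $1+\eta(x)\ne0$.

\emph{Step 4: the divisor of $r$.}
Let $x$ be a division point.
We use \eqref{eq:rr} and Step~3.
\begin{itemize}
\item If $t(x)\ne0,\infty$, then $r$ and $r'$ are regular at $x$ and their product is a unit.
So $r$ is a unit.
\item If $t(x)=0$ and $x\ne P_0$, then $r(x)=1$.
At $P_0$ we have $r'=1$, so $\ord r=\ord t=1$.
\item If $t(x)=\infty$ and $x\ne P_\infty$, then $r'/t$ has value $1$, so $r=(1+\eta)/(r'/t)$ is a unit.
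At $P_\infty$ the function $r/t$ has value $1$, so $\ord r=\ord t=-1$.
\end{itemize}
Every component of $C$ contains $P_0$ or $P_\infty$, so $r$ is nonzero on it.
Lemma~\ref{lem:rec} gives $\prod_ic(g_i,u_i)\in I'(D)$.
\end{proof}

\section{The reduced norm}\label{sec:proofs}
This section proves the two theorems of the introduction.
The generation statement follows from the preceding sections (Section~\ref{sec:generation}), and classical results on $K_2$ of fields turn it into the exact sequence (Section~\ref{sec:exact}).

\subsection{Generation by splitting transfers}\label{sec:generation}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show that $K_2(D)=I(D)$ by induction on $n=\deg D$, for all local and global fields at once.
The case $n=1$ is trivial, and $n=2$ is Lemma~\ref{lem:quat}.
For $n>2$, the induction hypothesis gives $I'(D)=I(D)$.

Suppose that $n=n_1n_2$ with coprime $n_1,n_2>1$.
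Then $D=D_1\otimes_FD_2$ with $\deg D_i=n_i$.
Restriction and transfer along a maximal subfield of $D_i$ give $n_iK_2(D)\subseteq I'(D)$, and hence $K_2(D)=I'(D)$.

Otherwise $n$ is a prime power.
Take $S$ and $m$ as in Proposition~\ref{prop:small}, and $\tG$ and $\rho$ as in Lemma~\ref{lem:ext}.
Every element of $K_2(D)/I(D)$ is $\rho(z)$ for some $z\in Z\cap[\tG,\tG]$.
By Proposition~\ref{prop:deep} and the identity $\cm gu^{-1}=\cm{g^{-1}}{{}^gu}$, we can write $z=\prod_i\cm{g_i}{u_i}$ with $u_i\in U_m$.
Since $z\in Z$, we have $\prod_i[g_i,u_i]=1$.
Proposition~\ref{prop:small} shows that $\rho(z)$ is trivial.
\end{proof}

\subsection{Kernel and image}\label{sec:exact}
The rest of the argument follows \cite[\S2.3]{Mat}.
It uses three known facts.
In the first two, $E'/E$ is a cyclic extension of local or global fields, and $\sigma$ generates its Galois group.
\begin{enumerate}
\item[(a)] The image of $N_{E'/E}\colon K_2(E')\to K_2(E)$ is the common kernel of the symbols $s_v$ at the real places of $E$ that become complex in $E'$.
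In particular, the norm is surjective if there is no such place.
See \cite[Corollary A.15]{Milnor} for local fields and \cite[\S2, Theorem 2]{BR} for global fields.
\item[(b)] The kernel of $N_{E'/E}$ is $(1-\sigma)K_2(E')$.
This is Hilbert~90 for $K_2$; see \cite[Theorem 14.1]{MS82} in characteristic zero, and \cite[Theorem III.6.6]{Weibel} for prime degree in any characteristic.
In positive characteristic the general case follows by taking coinvariants along a tower of extensions of prime degree, since all the norms are surjective by (a).
\item[(c)] A global field has a cyclic extension with prescribed local degrees at finitely many places, provided that these degrees are at most $2$ at real places and are $1$ at complex places \cite[Chapter X, Theorem 5]{AT}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a cyclic splitting field $L/F$ of $D$ in which a real place becomes complex if and only if it belongs to $S_{\mathbb R}$.
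For local $F$, the unramified extension of degree $\deg D$ will do.
For global $F$, use (c) to prescribe the local degree $\ind D_v$ at the real places and at the places where $D$ does not split; the resulting field splits $D$ by the Albert--Brauer--Hasse--Noether theorem.

Let $E$ be any finite splitting field.
No real place of $E$ lies over $S_{\mathbb R}$, so none becomes complex in $EL$.
By (a) and \eqref{eq:theta},
\[
 \theta_EK_2(E)=\theta_{EL}K_2(EL)\subseteq\theta_LK_2(L).
\]
Theorem~\ref{thm:B} therefore says that $\theta_L\colon K_2(L)\to K_2(D)$ is surjective.

Let $\sigma$ generate $\Gal(L/F)$.
Transitivity of transfer along the $F$-isomorphism $\sigma$ gives $\theta_L\circ\sigma=\theta_L$.
If $\Nrd_2(\theta_Ly)=N_{L/F}(y)$ vanishes, then $y\in(1-\sigma)K_2(L)$ by (b), and so $\theta_Ly=0$.
Thus $\Nrd_2$ is injective.
Its image is $N_{L/F}K_2(L)$, which is the kernel of $(s_v)_{v\in S_{\mathbb R}}$ by (a).
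The latter map is onto, because $s_v\{-1,a\}$ records the sign of $a$ at $v$, and these signs can be prescribed.
\end{proof}

\end{document}
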